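\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cA}{\mathcal A}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Sh}{Sh}

\begin{document}

\title[Domains in local resistance spaces]{Arbitrary domains in local resistance spaces: hitting probabilities and energies of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For domains with graph-directed boundary in p.c.f.\ self-similar sets, Gu and Qiu described the hitting probability on the resistance boundary and estimated the energy of a harmonic function by its boundary values. We treat both problems for every domain in a compact space with a local resistance form. Neither self-similarity nor finite ramification is assumed, so the Sierpinski carpet is included. If the covering numbers of the space satisfy $\int_0\log N(s)\,ds<\infty$, then the diffusion converges to the resistance boundary and the Poisson integral solves the Dirichlet problem there. This condition on $N$ is optimal. With no condition on $N$, the energy is comparable, with absolute constants, to an integral of conditional variances of the boundary values. In doubling spaces it is also comparable to a sum involving only the metric and point values on the boundary.
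\end{abstract}

\maketitle

\section{\bf Introduction}

A harmonic function $u$ on the unit disc with continuous boundary values $f$ satisfies
\[
u(x)=\int f\,d\mu_x,\qquad
\int|\nabla u|^2=\frac1{2\pi}\iint\frac{|f(\xi)-f(\eta)|^2}{|\xi-\eta|^2}\,|d\xi|\,|d\eta|,
\]
where $\mu_x$ is the exit distribution of Brownian motion started at $x$. These formulas of Poisson and Douglas recover a harmonic function and its energy from the boundary.

On a fractal $K$, the Dirichlet integral is replaced by a local Dirichlet form $(\cE,\cF)$. The strongly recurrent ones are resistance forms in the sense of Kigami \cite{K,K12}. They include the forms given by regular harmonic structures on post-critically finite (p.c.f.) self-similar sets, and those on the planar Sierpinski carpet \cite{BB,KZ}. A \emph{domain}, by which we mean a nonempty connected open set $\Omega\subsetneq K$, has its own resistance metric $R_\Omega$. The points added when $\Omega$ is completed in this metric form the \emph{resistance boundary} $\partial\Omega$.

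Analogues of the two formulas were first found for special domains in Sierpinski gaskets \cite{OS,GKQS,LS,CQ,KT}. Gu and Qiu \cite{GQ} then treated all domains in p.c.f.\ sets that satisfy a boundary graph-directed (BGD) condition: up to rescaling, the domain meets the cells of $K$ in only finitely many shapes. They showed that $\partial\Omega$ is a compact symbolic space, obtained the Poisson formula on it from products of flux transfer matrices \cite[Theorem 5.5]{GQ}, and estimated the energy by local averages of the boundary values \cite[Theorem 6.2]{GQ}. Trace theorems for self-similar subsets, also in carpets, are due to Jonsson \cite{J} and Hino and Kumagai \cite{HK}. For uniform domains with a capacity density condition, boundary energies are estimated by Kajino and Murugan \cite{KM} and Cao and Chen \cite{CC}.

\medskip

Here $K$ is any compact space with a local resistance form, and $\Omega$ is any domain. The resistance boundary can then be unbounded, even in the gasket, and in general it can be empty. So the first question is whether it carries the hitting probability at all. Each single function of finite energy converges along almost every path (see \cite{ALP}), but convergence in $R_\Omega$ asks for this uniformly over all functions of energy one. Let $N(s)$ be the least number of sets of resistance diameter at most $s$ that cover $K$. The answer is governed by the \emph{entropy condition}
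\[
\text{(EC)}\qquad\qquad \mathcal I(K):=\int_0^{\diam K}\log N(s)\,ds<\infty .
\]
It holds whenever $K$ has finite upper box dimension in the resistance metric.

First, under (EC), the diffusion in any domain converges in $R_\Omega$ to a point of $\partial\Omega$, and the expected $R_\Omega$-diameter of its path is at most an absolute constant times $\mathcal I(K)$. Every point of $\partial\Omega$ is regular, and the Poisson formula holds (Theorem \ref{thm:hit}). No weaker bound on $N$ suffices (Theorem \ref{thm:sharp}).

Second, let $G$ be the Green function of $\Omega$ with any fixed pole, and let $\Gamma(G)$ be its energy measure. Let $\nu_x$ be the hitting probability from $x$, conditioned on $G$ staying below $2G(x)$ along the path. The harmonic function $u$ with boundary values $f$ satisfies
\begin{equation}\label{eq:introA}
\cE_\Omega[u]\asymp\int_\Omega\operatorname{Var}_{\nu_x}(f)\,\frac{d\Gamma(G)(x)}{G(x)^2},
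\end{equation}
with absolute constants. If boundary values are read as limits along paths, even (EC) is unnecessary (Theorem \ref{thm:var}).

Third, if the resistance metric is doubling, then
\begin{equation}\label{eq:introB}
\cE_\Omega[u]\asymp\sum_{x\sim y}\frac{(f_x-f_y)^2}{\delta(x)}
\end{equation}
(Theorem \ref{thm:geo}). The sum runs over neighbouring points of a Whitney net, $\delta$ is the distance to $K\setminus\Omega$, and the constants do not depend on $\Omega$. For $f_x$ one may take an average against a local hitting probability, as in \cite{GQ}, or the value of $f$ at a single boundary point accessible from $x$. This applies to all domains in p.c.f.\ sets and in the carpet.

One feature of \cite{GQ} is not extended. Their finite family of matrices of bounded size comes from finite ramification and the BGD condition. Our formula for the hitting probability (Proposition \ref{prop:matrix}) uses matrices of growing size.

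Several ideas are borrowed. The sum over scales in Section \ref{sec5} is a chaining argument in the manner of Dudley \cite{Du}. An exact Douglas formula with an implicit kernel is known in great generality \cite{Do,CF}. Estimate \eqref{eq:introA} is suggested by splitting the excursions in that formula at the maximum of $G$, as in Williams' decomposition \cite{W}, though the proof uses no excursion theory. The use of Whitney balls and accessible boundary points in \eqref{eq:introB} follows Shvartsman's description \cite{Sh} of the boundary values of $W^1_p$ functions, $p>n$, on Euclidean domains.

\medskip

Section \ref{sec2} collects facts on resistance forms. Section \ref{sec3} concerns the doubling condition, and Section \ref{sec4} the resistance boundary. Hitting probabilities are studied in Section \ref{sec5} and energies in Section \ref{sec6}. Section \ref{sec7} contains examples and the proof of sharpness.

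We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The constant $C$ never depends on the domain.

\section{\bf Preliminaries}\label{sec2}

A \emph{resistance form} on a set $K$ consists of a linear space $\cF$ of real functions, which contains the constants and separates points, and a nonnegative symmetric form $\cE$ on $\cF$ with the following properties. The energy $\cE[u]=\cE(u,u)$ vanishes exactly on constants, $\cF$ is complete modulo constants, $\cE[(u\vee0)\wedge1]\le\cE[u]$, and
\[
R(x,y)=\sup\{|u(x)-u(y)|^2:\ u\in\cF,\ \cE[u]\le1\}<\infty .
\]
Then $R$ is a metric. For $y\ne z$ there is a \emph{dipole} $u\in\cF$ with
\begin{equation}\label{eq:dipole}
\begin{gathered}
\cE(u,\varphi)=\varphi(z)-\varphi(y)\quad(\varphi\in\cF),\\
u(y)=0,\qquad u(z)=R(y,z),\qquad |u(a)-u(b)|\le R(a,b);
\end{gathered}
\end{equation}
see \cite[Theorem 4.1]{K12}.

Throughout, $(K,R)$ is compact with more than one point, and $\cE$ is \emph{local}: $\cE(u,v)=0$ if $u$ is constant near the support of $v$. We call $K$ a \emph{compact local resistance space}. Balls and diameters refer to $R$ unless stated otherwise.

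For any finite measure of full support, $(\cE,\cF)$ is a strongly local regular Dirichlet form in which every point has positive capacity. Its diffusion $(X_t,\bP_x)$ can be started at every point and hits every point in finite time \cite[Chapters 6, 9 and 10]{K12}. The measure only affects the time parametrization.

We normalize the energy measures by $\Gamma(u,v)(K)=\cE(u,v)$ and write $\Gamma(u)=\Gamma(u,u)$. They are local and obey the Leibniz and chain rules \cite[Section 3.2]{FOT}. The measure $\Gamma(u)$ does not charge level sets of $u$ \cite[Theorem 4.3.8]{CF}, so the chain rule applies to truncations. For an open set $O$, let $\cF_{\rm loc}(O)$ consist of the functions that agree with a member of $\cF$ near each point of $O$. Their energy measures are defined on $O$. A function $h\in\cF_{\rm loc}(O)$ is \emph{harmonic} if $\cE(h,\varphi):=\Gamma(h,\varphi)(O)=0$ for all $\varphi\in\cF$ with compact support in $O$.

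Let $O\subsetneq K$ be open and put $\cF^0(O)=\{u\in\cF:u=0\text{ off }O\}$. The Green function $g_O$ is the reproducing kernel of $(\cF^0(O),\cE)$. It is symmetric and increases with $O$. By \cite[Theorem 4.1]{K12},
\begin{equation}\label{eq:green}
\begin{gathered}
0\le g_O(x,y)\le g_O(y,y)\le \operatorname{dist}(y,K\setminus O),\\
|g_O(x,y)-g_O(x,y')|\le R(y,y').
\end{gathered}
\end{equation}
Let $\sigma_O$ be the exit time from $O$. The hitting operator is an orthogonal projection \cite[Section 4.3]{FOT}, that is,
\begin{equation}\label{eq:proj}
\varphi(x)-\bE_x\varphi(X_{\sigma_O})=\cE(\varphi,g_O(x,\cdot)),\qquad\varphi\in\cF .
\end{equation}
Applying this to $\varphi=g_O(y,\cdot)$ on the sets $O\setminus\{y\}$ and $O\cap\{\varphi<a\}$ gives, for $x,y\in O$,
\begin{equation}\label{eq:hitpoint}
\begin{gathered}
\bP_x(X\text{ hits }y\text{ before }\sigma_O)=\frac{g_O(x,y)}{g_O(y,y)},\\
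\bP_x\Big(\sup_{t<\sigma_O}g_O(y,X_t)\ge a\Big)\le\frac{g_O(x,y)}a .
\end{gathered}
\end{equation}

Suppose that a finite Borel function $h\ge0$ on $O$ satisfies $h(x)=\bE_xh(X_{\sigma_{O'}})$ for all open $O'\Subset O$. Then $h(x)\ge h(y)g_{O'}(x,y)/g_{O'}(y,y)$ for $x,y\in O'$, so $h$ is continuous. By the equivalence of probabilistic and analytic harmonicity for locally bounded functions \cite{Ch}, $h$ is harmonic. We use this for differences of such functions too.

Choose open sets $O_n\Subset O$ increasing to $O$, with $\overline{O_n}\subset O_{n+1}$. If $h$ is harmonic in $O$, then $h(X_{t\wedge\sigma_{O_n}})$ is a bounded martingale. We call $h$ \emph{square integrable} if $\sup_n\bE_xh(X_{\sigma_{O_n}})^2<\infty$ for every $x\in O$. In that case
\[
h_\infty:=\lim_{t\uparrow\sigma_O}h(X_t)
\]
exists almost surely, lies in $L^2$, and satisfies $h(x)=\bE_xh_\infty$. Bounded harmonic functions are square integrable.

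\begin{lemma}\label{lem:var}
If $h$ is harmonic in $O$ and $\Gamma(h)(O)<\infty$, then $h$ is square integrable and
\[
\bE_x(h_\infty-h(x))^2\le2\int_Og_O(x,y)\,d\Gamma(h)(y).
\]
\end{lemma}

\begin{proof}
Let $\varphi=g_{O_n}(x,\cdot)$. The Leibniz rule and harmonicity give
\[
\cE(h^2,\varphi)=2\cE(h,h\varphi)-2\int\varphi\,d\Gamma(h)=-2\int\varphi\,d\Gamma(h).
\]
By \eqref{eq:proj}, $\bE_xh(X_{\sigma_{O_n}})^2-h(x)^2=2\int\varphi\,d\Gamma(h)$. Now use $\varphi\le g_O(x,\cdot)$ and let $n\to\infty$.
\end{proof}

\section{\bf The doubling condition}\label{sec3}

We call $K$ \emph{doubling} if every ball is covered by a bounded number of balls of half the radius. Then $N(s)$ grows at most like a power of $1/s$, so (EC) holds. Doubling is used only in Subsection \ref{sub:geo}, through the following lemma. The construction in (i) is that of Barlow, Coulhon and Kumagai \cite{BCK}.

\begin{lemma}\label{lem:doubling}
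If $K$ is doubling, there is $C_1\ge1$, depending only on the doubling constant, with the following properties.

(i) For $x\in K$ and $r>0$ there is $\psi\in\cF$ with $0\le\psi\le1$, $\psi=1$ on $B(x,r)$, $\psi=0$ off $B(x,2r)$, and $\cE[\psi]\le C_1/r$.

(ii) If $x\ne z$ and $r\ge8C_1R(x,z)$, then with $\bP_x$-probability at least $1/2$ the diffusion hits $z$ before leaving $B(x,r)$. In particular, a path in $B(x,r)$ joins $x$ to $z$.
\end{lemma}

\begin{proof}
(i) Cover $B(x,r)$ and $A=\{3r/2\le R(x,\cdot)\le2r\}$ by boundedly many balls of radius $r/16$, with centres $y_i\in B(x,r)$ and $z_j\in A$. Let $u_{ij}$ be the multiple of a dipole with $u_{ij}(y_i)=1$ and $u_{ij}(z_j)=0$. By \eqref{eq:dipole}, its energy and Lipschitz constant are at most $2/r$. Put $w=\max_i\min_ju_{ij}$, or $w=1$ if $A$ is empty. Then $w\ge7/8$ on $B(x,r)$, $w\le1/8$ on $A$, and $\cE[w]\le\sum\cE[u_{ij}]\lesssim1/r$.

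Define $\psi=((2w-\frac12)\vee0)\wedge1$ on $B(x,2r)$ and $\psi=0$ elsewhere. Since $\psi$ vanishes on $A$, locality gives $\psi\in\cF$ and $\cE[\psi]\le4\cE[w]$.

(ii) Take $\psi$ from (i) with radius $r/2$, and let $O=B(x,r)\setminus\{z\}$. By \eqref{eq:proj} and \eqref{eq:green},
\[
\bP_x(X_{\sigma_O}\ne z)=\cE(\psi,g_O(x,\cdot))\le\big(2C_1R(x,z)/r\big)^{1/2}\le\tfrac12 .\qedhere
\]
\end{proof}

\section{\bf The resistance boundary}\label{sec4}

Fix a domain $\Omega$ and write
\[
\tau=\sigma_\Omega,\qquad g=g_\Omega,\qquad\rho(x)=g(x,x),\qquad\delta(x)=\operatorname{dist}(x,K\setminus\Omega).
\]
By \eqref{eq:green}, $\rho$ is $1$-Lipschitz and $\rho\le\delta$. Also $\rho>0$ on $\Omega$. By \eqref{eq:hitpoint}, any two sufficiently close points of $\Omega$ are hit from each other before $\tau$ with positive probability. As $\Omega$ is connected, $g>0$ on $\Omega\times\Omega$. Define
\[
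\cE_\Omega[u]=\Gamma(u)(\Omega),\qquad\cF_\Omega=\{u\in\cF_{\rm loc}(\Omega):\cE_\Omega[u]<\infty\},
\]
and let $R_\Omega$ be defined from $(\cE_\Omega,\cF_\Omega)$ as $R$ was from $(\cE,\cF)$. On a p.c.f.\ set these are the objects of \cite[Section 4]{GQ}.

\begin{lemma}\label{lem:local}
Let $x,y\in\Omega$, and let $\varphi\in\cF$ have compact support in $\Omega$, with $0\le\varphi\le1=\varphi(x)$. If $4R(x,y)\cE[\varphi]\le1$, then
\[
|u(x)-u(y)|^2\le4R(x,y)\,\Gamma(u)(\{\varphi>0\}),\qquad u\in\cF_\Omega .
\]
In particular,
\begin{equation}\label{eq:local}
R_\Omega(x,y)\le4R(x,y)\quad\text{if }R(x,y)\le\rho(x)/16 .
\end{equation}
\end{lemma}

\begin{proof}
After an affine change and a truncation, we may assume $u(x)=1$, $u(y)=0$ and $0\le u\le1$. Then $u\varphi\in\cF$, and the Leibniz rule gives
\[
R(x,y)^{-1/2}\le\cE[u\varphi]^{1/2}\le\Gamma(u)(\{\varphi>0\})^{1/2}+\cE[\varphi]^{1/2}.
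\]
The last term is at most half of the left side, which proves the first assertion. For \eqref{eq:local}, take $\varphi=(2g(x,\cdot)/\rho(x)-1)_+$, whose energy is at most $4/\rho(x)$.
\end{proof}

It follows that $(\cE_\Omega,\cF_\Omega)$ is a resistance form on $\Omega$. Indeed, \eqref{eq:local} and connectedness show that $R_\Omega$ is finite and locally bounded. So an $\cE_\Omega$-Cauchy sequence $u_n$, normalized at one point, converges locally uniformly to some $u$. For $\varphi\in\cF$ with compact support in $\Omega$, the sequence $\varphi u_n$ is Cauchy in $\cF$. Hence $u\in\cF_{\rm loc}(\Omega)$ and $\Gamma(u-u_n)(A)=\lim_m\Gamma(u_m-u_n)(A)$ for compact $A\subset\Omega$. This proves completeness, and the other axioms are immediate.

Let $\widetilde\Omega$ be the completion of $(\Omega,R_\Omega)$, and let $\partial\Omega=\widetilde\Omega\setminus\Omega$. Functions in $\cF_\Omega$ extend continuously to $\widetilde\Omega$. Since $R\le R_\Omega$, the inclusion of $\Omega$ extends to a continuous map $\widetilde\Omega\to K$. By \eqref{eq:local}, the two metrics give the same topology on $\Omega$, and this map sends $\partial\Omega$ into $K\setminus\Omega$. Thus $\rho(x)$ and $\delta(x)$ tend to $0$ as $x$ tends to a point of $\partial\Omega$.

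Finally, $\cE_\Omega=\cE$ on $\cF^0(\Omega)$. Orthogonal projection onto this space decomposes each $v\in\cF_\Omega$ as
\begin{equation}\label{eq:royden}
v=v_0+h,\qquad v_0\in\cF^0(\Omega),\quad h\text{ harmonic},\quad\cE_\Omega[v]=\cE[v_0]+\cE_\Omega[h].
\end{equation}

\section{\bf Hitting probability}\label{sec5}

We measure the movement of the diffusion in $R_\Omega$ one scale of $\rho$ at a time. For $s>0$, let $\Delta_s$ be the supremum of $R_\Omega(X_a,X_b)$ over all times $0\le a\le b<\tau$ such that
\begin{equation}\label{eq:scale}
\rho(X_a)\ge s,\qquad\rho(X_b)\ge s,\qquad\rho(X_t)\le2s\ \text{ for }a\le t\le b .
\end{equation}
If there are no such times, put $\Delta_s=0$.

\begin{lemma}\label{lem:scale}
There is an absolute constant $C$ such that, for $x\in\Omega$ and $s>0$,
\begin{gather}
\bE_x\Delta_s\le Cs\big(1+\log N(s/16)\big),\label{eq:one}\\
\bP_x\Big(\sup_{t<\tau}\rho(X_t)\ge s\Big)\le2N(s/16)\,\rho(x)/s.\label{eq:up}
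\end{gather}
\end{lemma}

\begin{proof}
Choose $S\subset\{\rho\ge s\}$ with $\#S\le N(s/16)$ such that every point of $\{\rho\ge s\}$ is within $R$-distance $s/16$ of some $y\in S$. At such a point $g(y,\cdot)\ge\rho(y)-s/16\ge s/2$. So \eqref{eq:up} follows from \eqref{eq:hitpoint} and $g(x,y)\le\rho(x)$. By \eqref{eq:local}, the point is also within $R_\Omega$-distance $s/4$ of $y$.

Fix distinct $y,z\in S$. Let $u$ be their dipole for the form $\cE_\Omega$, and put
\[
T=R_\Omega(y,z),\qquad L=32s,\qquad F=\{w\in\Omega:\rho(w)\le2s,\ L\le u(w)\le T-L\}.
\]
For $w\in F$, let $O_w=\{v\in\Omega:|u(v)-u(w)|<L\}$. This set contains neither $y$ nor $z$, so $u$ is harmonic in it. Testing \eqref{eq:dipole} with the truncation of $u$ to $[u(w)-L,u(w)+L]$ gives $\Gamma(u)(O_w)=2L$. Also $g_{O_w}(w,\cdot)\le\rho(w)\le2s$. By Lemma \ref{lem:var} and Chebyshev's inequality,
\begin{equation}\label{eq:trial}
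\bP_w(\sigma_{O_w}<\tau)\le\frac{2\cdot2s\cdot2L}{L^2}=\frac14 .
\end{equation}

Put $\beta_0=0$. Let $\alpha_i$ be the first time $t\ge\beta_{i-1}$ with $X_t\in F$, and let $\beta_i$ be the first time $t>\alpha_i$ with $|u(X_t)-u(X_{\alpha_i})|=L$. A time that does not occur before $\tau$ is set equal to $\infty$. Let $n_{y,z}$ be the number of finite $\beta_i$, $i\ge1$. The strong Markov property and \eqref{eq:trial} give
\begin{equation}\label{eq:geom}
\bP_x(n_{y,z}\ge m)\le4^{-m}.
\end{equation}
At most $n_{y,z}+1$ of the $\alpha_i$ are finite, and every $t<\tau$ with $X_t\in F$ lies in some $[\alpha_i,\beta_i)$.

Now let $a,b$ satisfy \eqref{eq:scale}, and choose $y,z\in S$ within $R_\Omega$-distance $s/4$ of $X_a$ and $X_b$ respectively. Suppose that $T=R_\Omega(y,z)>2L$. By the Lipschitz bound in \eqref{eq:dipole}, $u(X_a)\le L$ and $u(X_b)\ge T-L$. So every value in $[L,T-L]$ is taken by $u(X_t)$ at some $t\in[a,b]$, and at that time $X_t\in F$. Hence $[L,T-L]$ is covered by at most $n_{y,z}+1$ intervals of length $2L$, and $T\le2L(n_{y,z}+2)$. In all cases,
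\[
\Delta_s\le s/2+2L(n^*+2),\qquad n^*=\max_{y\ne z}n_{y,z},
\]
where $n^*=0$ if $\#S\le1$. By \eqref{eq:geom},
\[
\bE_xn^*\le\sum_{m\ge1}\min\{1,N(s/16)^24^{-m}\}\le2+\log_2N(s/16).
\]
This proves \eqref{eq:one}.
\end{proof}

\begin{theorem}\label{thm:hit}
Let $K$ be a compact local resistance space satisfying {\rm(EC)}, and let $\Omega$ be any domain in $K$.

(i) For every $x\in\Omega$, $\bP_x$-almost surely $X_t$ converges in $R_\Omega$, as $t\uparrow\tau$, to a point $X_\partial\in\partial\Omega$. With an absolute constant $C$,
\begin{equation}\label{eq:diam}
\bE_x\sup_{a,b<\tau}R_\Omega(X_a,X_b)\le C\,\mathcal I(K).
\end{equation}

(ii) Let $\mu_x$ be the law of $X_\partial$ under $\bP_x$. As $x\to\xi\in\partial\Omega$, $\mu_x$ converges weakly to the point mass at $\xi$. For bounded continuous $f$ on $\partial\Omega$, the function
\[
Hf(x)=\int_{\partial\Omega}f\,d\mu_x
\]
is the unique bounded harmonic function on $\Omega$ that extends continuously to $\widetilde\Omega$ with boundary values $f$.

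(iii) If $f=v|_{\partial\Omega}$ with $v\in\cF_\Omega$, then $f\in L^2(\mu_x)$, and $Hf$ is the unique function of least energy in $\cF_\Omega$ with boundary values $f$. Every harmonic function of finite energy is of this form.
\end{theorem}

\begin{proof}
(i) Put $s_j=2^{-j}\diam K$ for $j\ge0$. Let $a\le b<\tau$, and let $M$ be the maximum of $\rho(X_t)$ on $[a,b]$, attained at $t=c$. We claim that
\begin{equation}\label{eq:chain}
R_\Omega(X_a,X_b)\le2\sum_{j:\,s_j\le M}\Delta_{s_j}.
\end{equation}
Let $j_0$ be the least $j$ with $s_j\le M$, so that $M\le2s_{j_0}$. Put $t_{j_0-1}=c$. For $j\ge j_0$, let $t_j$ be the last time in $[c,b]$ at which $\rho(X_t)\ge s_j$. Then $t_j=b$ for large $j$. Each interval $[t_{j-1},t_j]$ is either a single point or satisfies \eqref{eq:scale} with $s=s_j$. Therefore $R_\Omega(X_c,X_b)\le\sum_{j\ge j_0}\Delta_{s_j}$. The same argument on $[a,c]$, with first times in place of last times, proves \eqref{eq:chain}.

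The function $N$ is nonincreasing, and $N(s)\ge2$ for $s<\diam K$. So \eqref{eq:one} gives $\sum_j\bE_x\Delta_{s_j}\lesssim\mathcal I(K)$, and \eqref{eq:diam} follows. Since $\rho(X_t)\to0$ as $t\uparrow\tau$, \eqref{eq:chain} also shows that $X_t$ is $R_\Omega$-Cauchy. Its limit does not lie in $\Omega$.

(ii) For $\eta>0$ and $J\ge0$, Lemma \ref{lem:scale} and \eqref{eq:chain} give
\[
\bP_x\big(R_\Omega(x,X_\partial)>\eta\big)\le\frac{2N(s_J/16)\rho(x)}{s_J}+\frac C\eta\sum_{j>J}s_j\big(1+\log N(s_j/16)\big).
\]
Let $x\to\xi$ and then $J\to\infty$. The right side tends to $0$, which proves the weak convergence. The function $Hf$ has the mean value property, so it is harmonic. Any bounded harmonic $u$ with boundary values $f$ has $u_\infty=f(X_\partial)$, so $u=Hf$.

(iii) In \eqref{eq:royden}, $v_0$ vanishes on $\partial\Omega$. Hence $h$ has boundary values $f$, and $h_\infty=f(X_\partial)$. By Lemma \ref{lem:var}, $f\in L^2(\mu_x)$ and $h=Hf$. The assertions now follow from \eqref{eq:royden}.
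\end{proof}

The hitting probability is determined by finite matrices through a last exit formula of the type found by Chung \cite{Chu}.

\begin{proposition}\label{prop:matrix}
Assume {\rm(EC)}. Let $x\in S_1\subset S_2\subset\cdots$ be finite subsets of $\Omega$ with dense union. Put $\mathbf g_n=(g(p,q))_{p,q\in S_n}$ and $k_n=\mathbf g_n^{-1}\mathbf 1$. Then the weights $g(x,p)k_n(p)$, $p\in S_n$, form a probability measure on $S_n$, and these measures converge weakly on $\widetilde\Omega$ to $\mu_x$.
\end{proposition}

\begin{proof}
Let $Y_n$ be the last point of $S_n$ visited before $\tau$. By \eqref{eq:hitpoint} and the strong Markov property, for $p,q\in S_n$,
\[
\bP_q(Y_n=p)=g(q,p)k(p),\qquad\text{where }k(p)=\bP_p(Y_n=p)/g(p,p).
\]
Summing over $p$ gives $\mathbf g_nk=\mathbf 1$. The matrix $\mathbf g_n$ is the Gram matrix of linearly independent functions, so $k=k_n$.

By \eqref{eq:hitpoint}, from any point of $\Omega$ the diffusion almost surely hits the dense set $\bigcup S_n$ before $\tau$. Applying this at rational times shows that the last visit times increase to $\tau$. Hence $Y_n\to X_\partial$ almost surely.
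\end{proof}

\section{\bf Energy estimates}\label{sec6}

\subsection{An estimate with absolute constants}
In this subsection we assume neither (EC) nor doubling. Fix $o\in\Omega$ and let $G=g(o,\cdot)$. For $t>0$, let $\cA_t$ be the event that $G(X_s)<t$ for all $s<\tau$. By \eqref{eq:hitpoint},
\begin{equation}\label{eq:At}
\bP_x(\cA_t)\ge1-G(x)/t .
\end{equation}
For a square integrable harmonic function $u$ on $\Omega$, put $Z=u_\infty$ and
\[
m(x)=\bE_x[Z\mid\cA_{2G(x)}],\qquad V(x)=\bE_x[(Z-m(x))^2\mid\cA_{2G(x)}].
\]
If (EC) holds and $u=Hf$ as in Theorem \ref{thm:hit}(ii) or (iii), then $Z=f(X_\partial)$. In that case $V(x)$ is the variance in \eqref{eq:introA}.

\begin{theorem}\label{thm:var}
There is an absolute constant $C$ with the following property. For every domain $\Omega$ in a compact local resistance space, every $o\in\Omega$, and every square integrable harmonic function $u$ on $\Omega$,
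\[
C^{-1}\cE_\Omega[u]\le\int_\Omega V\,\frac{d\Gamma(G)}{G^2}\le C\,\cE_\Omega[u].
\]
In particular, the two quantities are finite simultaneously.
\end{theorem}

\begin{proof}
Denote the integral by $I$. Let $\Phi\in C^2([0,\infty))$ and $\varphi\in\cF^0(\Omega)$. The chain rule and the identity $\cE(G,\Phi'(G)\varphi)=\Phi'(G(o))\varphi(o)$ give
\begin{equation}\label{eq:parts}
\cE(\Phi(G),\varphi)=\Phi'(G(o))\varphi(o)-\int\Phi''(G)\varphi\,d\Gamma(G).
\end{equation}

\emph{Step 1: $I\lesssim\cE_\Omega[u]$.} Assume that the energy is finite. Apply Lemma \ref{lem:var} in $O=\Omega\cap\{G<2G(x)\}$. On $\cA_{2G(x)}$ we have $\sigma_O=\tau$, and this event has probability at least $1/2$. Hence
\[
V(x)\le2\bE_x[(Z-u(x))^2;\cA_{2G(x)}]\le4\int_{\Omega\cap\{G<2G(x)\}}g(x,y)\,d\Gamma(u)(y).
\]
For fixed $y\in\Omega$, use \eqref{eq:parts} with $\varphi=g(y,\cdot)$ and $\Phi(s)=\log(1+s/G(y))$. Its left side equals $\Phi(G(y))=\log2$. Moreover $\Phi'>0>\Phi''$, and $-\Phi''(s)\ge1/(9s^2)$ for $s\ge G(y)/2$. Therefore
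\[
\int_{\{G>G(y)/2\}}g(x,y)\,\frac{d\Gamma(G)(x)}{G(x)^2}\le9\log2 .
\]
By Fubini's theorem, $I\le36(\log2)\,\cE_\Omega[u]$.

\emph{Step 2: conditional means on a layer.} From now on assume $I<\infty$. Put $\lambda=2^{1/5}$ and $b_k=G(o)\lambda^{-k}$ for $k\in\mathbb Z$. For $k\ge0$, define
\[
O_k=\Omega\cap\{G<b_{k-3}\},\qquad\Lambda_k=\{b_{k+2}\le G\le b_{k-2}\}.
\]
Then $\Lambda_k$ is a compact subset of $O_k$. For $x\in O_k$, let $m_k(x)$ and $V_k(x)$ be the mean and variance of $Z$ under $\bP_x(\,\cdot\mid\cA_{b_{k-3}})$.

On $\Lambda_k$ we have $\lambda G\le b_{k-3}\le2G$. So for $x\in\Lambda_k$, the event $\cA_{b_{k-3}}$ is contained in $\cA_{2G(x)}$ and has probability at least $1-1/\lambda$. It follows that
\begin{equation}\label{eq:dom}
V_k+(m_k-m)^2\lesssim V\quad\text{on }\Lambda_k .
\end{equation}

Fix $k$, and write $P(x)$, $M(x)$, $Q(x)$ for the expectations under $\bP_x$ of $1$, $Z$, $Z^2$ on the event $\cA_{b_{k-3}}$. These functions have the mean value property in $O_k$, so they are harmonic there. We have $P>0$, $M=Pm_k$ and $PV_k=Q-M^2/P$. For $\varphi\in\cF$ with compact support in $O_k$,
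\begin{align*}
\cE(PV_k,\varphi)&=-2\int m_k\,d\Gamma(M,\varphi)+\int m_k^2\,d\Gamma(P,\varphi)\\
&=2\int\varphi\,d\Gamma(M,m_k)-2\int\varphi m_k\,d\Gamma(P,m_k)
=2\int\varphi P\,d\Gamma(m_k).
\end{align*}
The second equality uses $\cE(M,m_k\varphi)=\cE(P,m_k^2\varphi)=0$.

Choose a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[b_{k+1},b_{k-1}]$ and to $0$ outside $(b_{k+2},b_{k-2})$, with $|\chi''|\lesssim b_k^{-2}$. The point $G(o)=b_0$ is a maximum or minimum point of $\chi$, so $\chi'(G(o))=0$. Take $\varphi=\chi(G)$ in the last display. Then apply \eqref{eq:parts} with $\Phi=\chi$ to a function in $\cF^0(\Omega)$ that equals $PV_k$ near $\Lambda_k$. We obtain
\[
2\int\chi(G)P\,d\Gamma(m_k)=-\int\chi''(G)PV_k\,d\Gamma(G).
\]
Since $P\asymp1$ on $\Lambda_k$, \eqref{eq:dom} gives
\begin{equation}\label{eq:cacc}
\Gamma(m_k)\big(\{b_{k+1}\le G\le b_{k-1}\}\big)\lesssim\int_{\Lambda_k}V\,\frac{d\Gamma(G)}{G^2}.
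\end{equation}

\emph{Step 3: gluing the layers.} Choose smooth $\theta_k\ge0$, $k\ge0$, supported in $[b_{k+1},b_{k-1}]$, with $|\theta_k'|\lesssim1/b_k$ and $\sum_k\theta_k=1$ on $(0,b_0]$. Since $0<G\le b_0$ on $\Omega$, the function
\[
v=\sum_{k\ge0}\theta_k(G)m_k
\]
belongs to $\cF_{\rm loc}(\Omega)$. As $\sum\theta_k'(G)=0$, \eqref{eq:dom} yields
\[
\Big|\sum_k\theta_k'(G)m_k\Big|=\Big|\sum_k\theta_k'(G)(m_k-m)\Big|\lesssim\frac{V^{1/2}}G .
\]
The sets $\Lambda_k$ have bounded overlap. So the Leibniz rule and \eqref{eq:cacc} give $\cE_\Omega[v]\lesssim I$.

It remains to identify the harmonic part $h$ of $v$ in \eqref{eq:royden}. Put $q(x)=\bE_xZ^2$. By \eqref{eq:At}, $(m_k-u)^2\lesssim q-u^2$ on $\Lambda_k$. Hence $(v-u)^2\lesssim q-u^2$ on $\Omega$.

Let $\tau_n\uparrow\tau$ be the exit times from an exhaustion of $\Omega$. Then $u(X_{\tau_n})$ and $q(X_{\tau_n})$ are the conditional expectations of $Z$ and $Z^2$ given the path up to time $\tau_n$. They converge almost surely to $Z$ and $Z^2$. Thus $v(X_{\tau_n})\to Z$. Also $v_0(X_{\tau_n})\to v_0(X_\tau)=0$, so $h_\infty=Z$. By Lemma \ref{lem:var}, $h(x)=\bE_xZ=u(x)$. Therefore $\cE_\Omega[u]\le\cE_\Omega[v]\lesssim I$.
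\end{proof}

\subsection{A geometric estimate in doubling spaces}\label{sub:geo}
Assume now that $K$ is doubling. Constants may depend on the doubling constant and on the parameter $A$ introduced below. Put $\varepsilon=1/(100C_1)$.

A \emph{Whitney net} is a maximal set $\cW\subset\Omega$ for which the balls $B(x,\varepsilon\delta(x)/4)$, $x\in\cW$, are disjoint. By maximality, the balls $B_x=B(x,\varepsilon\delta(x))$ cover $\Omega$. Write $x\sim y$ if $B(x,2\varepsilon\delta(x))$ meets $B(y,2\varepsilon\delta(y))$. In that case $\delta(y)\le2\delta(x)$ and $R(x,y)\le6\varepsilon\delta(x)$.

By doubling, for each $\kappa\ge1$ a ball of radius $\kappa s$ contains at most $C(\kappa)$ points $x\in\cW$ with $\delta(x)\ge s$. So each point of $\cW$ has boundedly many neighbours, and the balls $B_x^*=B(x,\delta(x)/2)$ have bounded overlap. Summing over dyadic values of $\delta(x)$, we also get
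\begin{equation}\label{eq:sum}
\sum_{x\in\cW:\ z\in B(x,\kappa\delta(x))}\Big(\frac{\delta(z)}{\delta(x)}\Big)^{1/2}\le C'(\kappa),\qquad z\in\Omega .
\end{equation}
Lemma \ref{lem:local}, applied with the function of Lemma \ref{lem:doubling}(i) for $r=\delta(x)/4$, gives
\begin{equation}\label{eq:morrey}
|u(x)-u(y)|^2\le\delta(x)\,\Gamma(u)(B_x^*)\qquad\text{if }u\in\cF_\Omega,\ R(x,y)\le6\varepsilon\delta(x).
\end{equation}

An \emph{$A$-John path} from $x$ is a continuous map $\gamma:[0,1)\to\Omega$ with $\gamma(0)=x$ such that
\[
\lim_{t\to1}\delta(\gamma(t))=0,\qquad\diam\gamma([t,1))\le A\,\delta(\gamma(t))\quad(0\le t<1).
\]
Put $A_1=64C_1$. For $u\in\cF_\Omega$ define
\[
\mathcal D_x[u]=\delta(x)^{1/2}\int_{\Omega\cap B(x,(3A+2)\delta(x))}\delta(z)^{1/2}\,d\Gamma(u)(z).
\]
By \eqref{eq:sum},
\begin{equation}\label{eq:hardy}
\sum_{x\in\cW}\frac{\mathcal D_x[u]}{\delta(x)}\lesssim\cE_\Omega[u].
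\end{equation}

\begin{lemma}\label{lem:john}
(i) Every $x\in\Omega$ is the starting point of an $A_1$-John path.

(ii) If $\gamma$ is an $A$-John path from $x$, then $|u(\gamma(t))-u(x)|^2\lesssim\mathcal D_x[u]$ for all $t$ and all $u\in\cF_\Omega$. Moreover, $\gamma$ converges in $R_\Omega$ to a point $\xi\in\partial\Omega$ with $R_\Omega(x,\xi)\lesssim\delta(x)$.
\end{lemma}

\begin{proof}
(i) Put $x_0=x$. By Lemma \ref{lem:doubling}(ii), a path in $B(x_k,8C_1\delta(x_k))$ joins $x_k$ to a nearest point of $K\setminus\Omega$. Stop it when $\delta$ first equals $\delta(x_k)/2$, call the endpoint $x_{k+1}$, and repeat. On the $k$-th piece, $\delta\ge\delta(x_k)/2$. This piece and all later ones together have diameter at most $32C_1\delta(x_k)$. So the concatenation is an $A_1$-John path.

(ii) Let $\cW_\gamma$ be the set of $y\in\cW$ such that $B_y$ meets $\gamma$. Since $\diam\gamma\le A\delta(x)$, every $y\in\cW_\gamma$ satisfies $\delta(y)\le2(A+1)\delta(x)$ and $B_y^*\subset B(x,(3A+2)\delta(x))$.

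Suppose that $y,y'\in\cW_\gamma$ have $\delta(y),\delta(y')\in[s,2s)$. Choose times at which $\gamma$ lies in $B_y$ and in $B_{y'}$. The John condition at the earlier of these times gives $R(y,y')\le(3A+1)s$. So there are boundedly many such points for each $s$, and
\[
\sum_{y\in\cW_\gamma}\delta(y)^{1/2}\lesssim\delta(x)^{1/2}.
\]
By connectedness, $x$ and $\gamma(t)$ are joined by a chain of distinct balls $B_y$ with $y\in\cW_\gamma$. Using \eqref{eq:morrey} and the Cauchy--Schwarz inequality,
\begin{align*}
|u(\gamma(t))-u(x)|^2&\lesssim\Big(\sum_{y\in\cW_\gamma}\delta(y)^{1/2}\Gamma(u)(B_y^*)^{1/2}\Big)^2\\
&\lesssim\delta(x)^{1/2}\sum_{y\in\cW_\gamma}\delta(y)^{1/2}\Gamma(u)(B_y^*)\lesssim\mathcal D_x[u].
\end{align*}
Since $\mathcal D_x[u]\lesssim\delta(x)\cE_\Omega[u]$, we get $R_\Omega(x,\gamma(t))\lesssim\delta(x)$. Every tail of $\gamma$ is again an $A$-John path, so $\gamma$ is $R_\Omega$-Cauchy. Its limit does not lie in $\Omega$.
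\end{proof}

The \emph{shadow} $\Sh_A(x)\subset\partial\Omega$ is the set of limits of $A$-John paths from $x$. For a continuous function $f$ on $\partial\Omega$, put
\[
\cE_{\partial\Omega}[f]=\inf\{\cE_\Omega[v]:v\in\cF_\Omega,\ v|_{\partial\Omega}=f\}\in[0,\infty].
\]
By Theorem \ref{thm:hit}, this equals $\cE_\Omega[Hf]$ whenever it is finite or $f$ is bounded.

\begin{theorem}\label{thm:geo}
Let $K$ be a doubling compact local resistance space, and let $A\ge4A_1+2$. For every domain $\Omega$, every Whitney net $\cW$ and every continuous $f$ on $\partial\Omega$,
\begin{equation}\label{eq:geo}
\cE_{\partial\Omega}[f]\asymp\sum_{x\in\cW}\frac1{\delta(x)}\Big(\osc_{\Sh_A(x)}f\Big)^2\asymp\sum_{x\sim y}\frac{(f_x-f_y)^2}{\delta(x)}.
\end{equation}
Here the numbers $f_x$ may be defined in either of the following ways:

(a) $f_x=f(\xi_x)$, with arbitrary points $\xi_x\in\Sh_A(x)$;

(b) if $f$ is bounded, $f_x=\bE_x[f(X_\partial)\mid X_t\in B(x,A\delta(x))\text{ for all }t<\tau]$.

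\noindent The constants depend only on $A$ and the doubling constant.
\end{theorem}

\begin{proof}
We first bound both sums by $\cE_{\partial\Omega}[f]$. Suppose that this is finite and let $u=Hf$. By Lemma \ref{lem:john},
\[
|f(\xi)-u(x)|^2\lesssim\mathcal D_x[u],\qquad\xi\in\Sh_A(x).
\]
With \eqref{eq:hardy}, this bounds the first sum. It also gives $(f_x-u(x))^2\lesssim\mathcal D_x[u]$ in case (a).

In case (b), the conditioning event has probability at least $1/2$ by Lemma \ref{lem:doubling}(ii). Apply Lemma \ref{lem:var} in $O=\Omega\cap B(x,A\delta(x))$, where $g_O(x,z)\le\delta(z)\le(A+1)\delta(x)$. This gives
\[
(f_x-u(x))^2\le4\int_O\delta(z)\,d\Gamma(u)(z)\lesssim\mathcal D_x[u].
\]
In both cases, \eqref{eq:morrey} shows that for $x\sim y$,
\[
(f_x-f_y)^2\lesssim\mathcal D_x[u]+\mathcal D_y[u]+\delta(x)\Gamma(u)(B_x^*).
\]
By \eqref{eq:hardy} and bounded overlap, the second sum is $\lesssim\cE_\Omega[u]$.

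Next we bound $\cE_{\partial\Omega}[f]$ by the second sum, which we may assume to be finite. Let $\psi_x$ be the function of Lemma \ref{lem:doubling}(i) with $r=\varepsilon\delta(x)$. The sum $\Psi=\sum_x\psi_x$ is locally finite in $\Omega$ and at least $1$ there. Define $v=\sum_xf_x\psi_x/\Psi$. On $B_x$ we have $v-f_x=\sum_{y\sim x}(f_y-f_x)\psi_y/\Psi$, so
\[
\Gamma(v)(B_x)\lesssim\sum_{y\sim x}\frac{(f_x-f_y)^2}{\delta(x)}.
\]
Thus $\cE_\Omega[v]$ is bounded by a constant times the second sum.

To find the boundary values of $v$, let $z\to\xi\in\partial\Omega$. The value $v(z)$ is a convex combination of numbers $f_x$ with $\psi_x(z)>0$. For these $x$ we have $\delta(x)\lesssim\delta(z)$ and, by \eqref{eq:morrey}, $R_\Omega(x,z)\lesssim\delta(z)$. So $x\to\xi$. In case (a), Lemma \ref{lem:john} gives $\xi_x\to\xi$. In case (b), the conditional law is at most $2\mu_x$, and Theorem \ref{thm:hit}(ii) applies. Either way $f_x\to f(\xi)$. Hence $v|_{\partial\Omega}=f$, as required.

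Finally, choose each $\xi_x$ in $\Sh_{A_1}(x)$. If $x\sim y$, Lemma \ref{lem:doubling}(ii) gives a path from $x$ to $y$ in $B_x^*$. Following it by an $A_1$-John path from $y$ produces a $(4A_1+2)$-John path from $x$. Therefore $\xi_x,\xi_y\in\Sh_A(x)$. For this choice the second sum is at most a constant times the first. So the first sum also bounds $\cE_{\partial\Omega}[f]$.
\end{proof}

\section{\bf Examples}\label{sec7}

\subsection{Example: p.c.f.\ sets and the Sierpinski carpet}
A connected p.c.f.\ self-similar set with a regular harmonic structure is doubling in its resistance metric; see \cite[Section 4.2]{K}. So all the results above hold for each of its domains. For BGD domains, the measures $\mu_x$ are those of \cite[Theorem 5.5]{GQ}. Case (b) of Theorem \ref{thm:geo} is the counterpart of \cite[Theorem 6.2]{GQ}, with local hitting probabilities defined by conditioning instead of by reflection at the vertices of a cell.

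On the standard planar Sierpinski carpet, $R(x,y)\asymp|x-y|^\alpha$, where $\alpha>0$ is the walk dimension minus the Hausdorff dimension \cite{BB,KZ}. This metric is doubling. Thus for every domain in the carpet, the hitting probability lives on $\partial\Omega$, and
\[
\cE_{\partial\Omega}[f]\asymp\sum_{x\sim y}d(x)^{-\alpha}\big(f(\xi_x)-f(\xi_y)\big)^2 .
\]
Here $d(x)$ is the Euclidean distance from $x$ to $K\setminus\Omega$, and the constants are the same for all domains.

\subsection{Example: an unbounded resistance boundary}
Let $K$ be the Sierpinski gasket with corners $p_1,p_2,p_3$, contractions $F_1,F_2,F_3$ and resistance factor $3/5$. Divide the cell $F_3^nF_1(K)$, $n\ge0$, into its $3^n$ subcells of level $2n+1$. These can be arranged in a chain from $F_3^n(p_1)$ to $F_3^{n+1}(p_1)$ that enters and leaves each subcell through two different corners. This follows by induction, visiting the three subcells of a cell in turn.

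Delete the third corner of every subcell, and let $\Omega$ be the union of what remains, over all $n$. It is a domain. By the series law,
\[
R_\Omega\big(F_3^n(p_1),F_3^{n+1}(p_1)\big)\gtrsim3^n(3/5)^{2n}=(27/25)^n .
\]
Every point of $\Omega$ is within bounded $R_\Omega$-distance of $\partial\Omega$, by Lemma \ref{lem:john}. So $\partial\Omega$ is unbounded, and the compactness theorem \cite[Theorem 4.4]{GQ} fails here. The mean of $R_\Omega(x,X_\partial)$ is nevertheless bounded in $x$, by \eqref{eq:diam}.

\subsection{Example: wired trees}
Let $r_1\ge r_2\ge\cdots$ be positive numbers tending to $0$. Let $\Omega$ be the rooted binary metric tree whose $2^n$ edges of level $n$ have length $r_n$, and let $K=\Omega\cup\{\infty\}$ be its one-point compactification. Let $\cF$ consist of the $u\in C(K)$ that are absolutely continuous on each edge and satisfy $\cE[u]=\int_\Omega|u'|^2<\infty$.

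If $x$ lies on an edge of level $n$, averaging over the rays descending from $x$ gives
\begin{equation}\label{eq:tree}
|u(x)-u(\infty)|^2\le\cE[u]\sum_{k\ge0}2^{-k}r_{n+k}\le2r_n\cE[u].
\end{equation}
It follows that $(\cE,\cF)$ is a local resistance form and that $R$ induces the topology of $K$. The metric $R_\Omega$ is the length metric of the tree.

\begin{theorem}\label{thm:sharp}
Let $\omega:(0,1]\to[0,\infty)$ be nonincreasing with $\int_0^1\omega=\infty$. There is a compact local resistance space with
\[
N(s)\le5s^{-1}e^{\omega(s)},\qquad0<s\le1,
\]
containing a domain that has empty resistance boundary and carries nonconstant bounded harmonic functions of finite energy.
\end{theorem}

The factor $s^{-1}$ has no effect on the convergence of $\int_0\log N$. So Theorem \ref{thm:hit} fails under any covering bound that does not imply (EC), apart from this factor.

\begin{proof}
Take $r_n=\frac14\sup\{s:\omega(s)\ge n\}$. Then $\sum r_n=\frac14\int_0^1\lfloor\omega\rfloor=\infty$. So the tree is complete in its length metric, and $\partial\Omega=\emptyset$.

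By \eqref{eq:tree}, the point $\infty$ and all edges with $r_n\le s/4$ form a set of diameter at most $s$. The remaining edges have level at most $\omega(s)$. There are at most $2^{\omega(s)+1}$ of them, and each is covered by at most $2/s$ sets of diameter at most $s$. This gives the bound on $N$.

Let $v$ be $0$ on the subtree below one child of the root, $1$ on the subtree below the other, and linear on the two edges of level $1$. Its harmonic part in \eqref{eq:royden} is bounded and has finite energy. It is not constant, because $v_0$ tends to $0$ at $\infty$.
\end{proof}

If $\omega$ is unbounded and $2\le\int_0^1\omega<\infty$, the same tree has $\mathcal I(K)\lesssim\int_0^1\omega\asymp\sum r_n$. The last sum is the $R_\Omega$-distance from the root to every boundary point. So \eqref{eq:diam} is also sharp up to the constant.

These trees show too that (EC) cannot replace doubling in Theorem \ref{thm:geo}. Take $r_n=n^{-2}$. Then $\log N(s)\lesssim s^{-1/2}$, and $\partial\Omega$ is the space of ends. By \eqref{eq:tree} and piecewise linear test functions, $\delta\asymp n^{-2}$ on edges of level $n$, and distinct vertices of level $n$ are at distance $\gtrsim n^{-2}$.

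Fix a vertex $w$ of level $n$, and let $f$ be the indicator of the ends below one child of $w$. Then $\cE_{\partial\Omega}[f]\le(n+1)^2$. For small $\varepsilon$, a Whitney net has at least $2^n$ points below $w$ on edges of level at most $2n+1$. A path that rises from such a point to $w$ and then descends to an end is an $A$-John path, for an absolute constant $A$. Hence the first sum in \eqref{eq:geo} is $\gtrsim2^nn^2$.

\end{document}
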